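\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{On the sizes of counterexamples to Pratt's crossword problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergman and Nielsen answered a question of Pratt by constructing a
non-discrete $T_1$ Pratt comonoid with $2^{\aleph_0}$ points and
$\aleph_1$ words. They asked whether such an object can have fewer
points, whether it can have countably many words, and whether it can be
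countably generated. We show in ZFC that $\aleph_1$ points suffice, that
countably many words never do, and that a countably generated example
exists.

More generally, an example with $\kappa$ points and $\lambda$ words must
have $\kappa,\lambda\geq\aleph_1$, $\kappa\leq2^\lambda$,
$\lambda\leq2^\kappa$ and $\max(\kappa,\lambda)\geq2^{\aleph_0}$.
We prove that these conditions are sufficient when
$\lambda\leq2^{\aleph_0}$, when $\kappa^{\aleph_0}=\kappa$, and, under the
generalized continuum hypothesis, in all cases. Relative to large
cardinals, it is consistent that they are not always sufficient.
\end{abstract}
\maketitle

\section{Definitions, conventions and results}\label{S.defs}

The following structures were introduced by Pratt \cite{Pratt}. Our
terminology is that of Bergman and Nielsen \cite{BN}.

\begin{definition}
Let $W$ be a family of subsets of a set $A$, whose members we call
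\emph{words}. A \emph{crossword} over $W$ is a map $C:A\times A\to2$ all
of whose rows $C(a,-)$ and columns $C(-,a)$ are words. (Throughout, sets
are identified with their characteristic functions.) The pair $(A,W)$ is
a \emph{Pratt comonoid} if $\emptyset$, $A$, and the diagonal
$a\mapsto C(a,a)$ of every crossword are words.

A family of subsets of $A$ is $T_1$ if, whenever $a\neq b$, one of its
members contains $a$ and omits $b$. The comonoid is $T_1$ if $W$ is, and
\emph{discrete} if $W=2^A$. It is \emph{countably generated} if $W$ is
the least Pratt comonoid structure on $A$ containing some countable family.

We call a pair of cardinals $(\kappa,\lambda)$ \emph{realizable} if some
non-discrete $T_1$ Pratt comonoid has $|A|=\kappa$ and $|W|=\lambda$.
\end{definition}

Write $\cc=2^{\aleph_0}$. Pratt showed that $T_1$ comonoids on countable
sets are discrete (see \cite[Theorem~7]{BN}), and asked whether all $T_1$
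comonoids are. The main result of \cite{BN}, Theorem~20, is that
$(\cc,\aleph_1)$ is realizable. Questions~21 and~31 of that paper raise
three problems, on which we know of no later work.
\begin{enumerate}
\item[(Q1)] Can an infinite $T_1$ Pratt comonoid have only countably many words?
\item[(Q2)] Can a non-discrete $T_1$ Pratt comonoid be countably generated?
\item[(Q3)] If $\aleph_1<\cc$, can a non-discrete $T_1$ Pratt comonoid have
fewer than $\cc$ points?
\end{enumerate}
The answers are no, yes and yes. They are contained in the next two theorems.

\begin{theorem}\label{T.main}
Every realizable pair $(\kappa,\lambda)$ satisfies
\begin{equation}\label{d.nec}
\kappa,\lambda\geq\aleph_1,\qquad \kappa\leq2^\lambda,\qquad
\lambda\leq2^\kappa,\qquad \max(\kappa,\lambda)\geq\cc.
\end{equation}
Conversely, a pair satisfying~\eqref{d.nec} is realizable in each of the
following cases:
\begin{enumerate}
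\item[(a)] $\lambda\leq\cc$;
\item[(b)] $\kappa^{\aleph_0}=\kappa$;
\item[(c)] $\lambda=2^\kappa$;
\item[(d)] $\kappa\geq\cc$ and the singular cardinals hypothesis holds.
\end{enumerate}
If $\kappa$ is an uncountable strong limit cardinal of countable
cofinality, then $(\kappa,\lambda)$ is realizable if and only if
$\lambda=\kappa$ or $\lambda=2^\kappa$.
\end{theorem}

In particular, the minimal realizable pairs are exactly $(\aleph_1,\cc)$
and $(\cc,\aleph_1)$. Under the generalized continuum hypothesis (GCH),
condition~\eqref{d.nec} describes all realizable pairs.

For the second theorem, recall that $\bb$ is the least size of a family of
functions $\omega\to\omega$ not all eventually dominated by one function,
and that $\pp$ is the pseudo-intersection number. One has
$\aleph_1\leq\pp\leq\bb\leq\cc$; see \cite{Blass}.

\begin{theorem}\label{T.gen}
There is a countably generated non-discrete $T_1$ Pratt comonoid with
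$\bb$ points. There is none with fewer than $\pp$ points, and there is one
with $\aleph_1$ points if and only if $\bb=\aleph_1$.
\end{theorem}

We write $\vee$, $\wedge$, $\neg$ and $\leq$ for union, intersection,
complement and inclusion of subsets of $A$. In our examples $A$ will be a
subset of a cube $2^I$, which carries the product topology and is ordered
by $\subseteq$. For $d\subseteq I$ and $i\in I$ put
\[
\up d=\{a\in2^I\mid a\supseteq d\},\qquad
\dn d=\{a\in2^I\mid a\subseteq d\},\qquad e_i=\up\{i\}.
\]
The sets $A\cap e_i$ form a $T_1$ family precisely when $A$ is an
antichain. By the \emph{trace} of a set $x$ on a set $B$ we mean $x\cap B$.

Theorem~\ref{T.main} is proved in \S\S\ref{S.lower}--\ref{S.main}, and
Theorem~\ref{T.gen} in \S\S\ref{S.gen}--\ref{S.small}.

\section{Some tools, and a lower bound}\label{S.lower}

We shall use the following results of \cite{BN} (Lemmas~2, 3 and~8, and
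Corollary~15). The first is due to Pratt.

\begin{lemma}\label{L.known}
In \textup{(i)--(iv)}, let $(A,W)$ be a Pratt comonoid.

\textup{(i)} $W$ is closed under $\vee$ and $\wedge$.

\textup{(ii)} The complements of the words form a Pratt comonoid structure
on $A$.

\textup{(iii)} For words $u\leq v$, the sets $x-u$ with $x$ in the interval
$[u,v]=\{x\in W\mid u\leq x\leq v\}$ form a Pratt comonoid structure on $v-u$.

\textup{(iv)} If a family of words is \emph{point-finite}, that is, each
point lies in only finitely many of them, then its union is a word.

\textup{(v)} A sublattice of $2^A$ which contains $\emptyset$ and $A$, and
over which every crossword has only finitely many distinct columns, is a
Pratt comonoid structure on $A$.\qed
\end{lemma}

Constructions (ii) and (iii) preserve the $T_1$ property; for (iii),
replace a separating word $x$ by $(x\vee u)\wedge v$. When we argue ``by
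duality'' we are using (ii). We need one more closure property, a relative
of \cite[Lemma~22]{BN}.

\begin{lemma}\label{L.squeeze}
If $u_0\leq u_1\leq\cdots$ and $v_0\geq v_1\geq\cdots$ are words of a Pratt
comonoid and $\bigvee_nu_n=\bigwedge_nv_n=z$, then $z$ is a word.
\end{lemma}

\begin{proof}
The set $C=\bigcup_n\big((u_n\times v_n)\cup(v_n\times u_n)\big)$ is
symmetric and has diagonal $z$. If $a\in z$, the row at $a$ is $v_n$ for
the least $n$ with $a\in u_n$. If $a\notin z$, it is the union of the $u_n$
over the finitely many $n$ with $a\in v_n$. So $C$ is a crossword.
\end{proof}

\begin{lemma}\label{L.split}
Every infinite $T_1$ Pratt comonoid has an infinite word with infinite
complement.
\end{lemma}

\begin{proof}
Suppose every word is finite or cofinite. If $a$ lies in a finite word,
then $\{a\}$ is a word, by the $T_1$ property and Lemma~\ref{L.known}(i).
This can happen for only finitely many $a$, since otherwise
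Lemma~\ref{L.known}(iv) gives a word that is neither finite nor cofinite.
Dually, only finitely many points are omitted by cofinite words. Take
$a\neq b$ outside these two finite sets. A word containing $a$ and omitting
$b$ is neither finite nor cofinite, a contradiction.
\end{proof}

The next result answers (Q1). Its second assertion was obtained in
\cite[Theorem~24]{BN} for families that freely generate a distributive
lattice.

\begin{theorem}\label{T.lower}
Let $(A,W)$ be an infinite $T_1$ Pratt comonoid. Then
$\max(|A|,|W|)\geq\cc$. If $W$ contains a countable $T_1$ family, then
$|W|\geq\cc$. In particular, $W$ is never countable.
\end{theorem}

\begin{proof}
For finite binary strings $\sigma$ we choose words $u_\sigma\leq v_\sigma$
with infinite difference, starting with $\emptyset\leq A$. Given
$u_\sigma$ and $v_\sigma$, Lemmas~\ref{L.known}(iii) and~\ref{L.split}
provide a word $w$ between them with $w-u_\sigma$ and $v_\sigma-w$
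infinite. Put $(u_{\sigma0},v_{\sigma0})=(u_\sigma,w)$ and
$(u_{\sigma1},v_{\sigma1})=(w,v_\sigma)$.

For each $f\in2^\omega$ with infinitely many zeros, let
$u_f=\bigvee_nu_{f|n}$ and $v_f=\bigwedge_nv_{f|n}$. If $f$ extends
$\sigma0$ and $g$ extends $\sigma1$, then
$u_f\leq v_f<v_{\sigma0}\leq u_g$, the strict inequality coming from a
later zero of $f$. Hence the $u_f$ are distinct and the sets $v_f-u_f$ are
pairwise disjoint. If $\cc$ of these differences are nonempty, then
$|A|\geq\cc$. Otherwise $\cc$ of them are empty, and $|W|\geq\cc$ by
Lemma~\ref{L.squeeze}.

Now suppose $W$ contains a countable $T_1$ family, and let $a\in A$. There
are words $A=x_0\geq x_1\geq\cdots$ with intersection $\{a\}$, and words
$y_0\leq y_1\leq\cdots$ with union $A-\{a\}$. By Lemma~\ref{L.known}(iv)
and its dual,
\[
u=\bigvee_n(x_n\wedge y_n)\qquad\text{and}\qquad
v=\bigwedge_n(x_{n+1}\vee y_n)
\]
are words. Clearly $a\in v-u$. If $b\neq a$, and $m$ is greatest with
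$b\in x_m$, then both $b\in u$ and $b\in v$ are equivalent to $b\in y_m$.
So $v-u=\{a\}$. As every singleton is a difference of two words,
$|A|\leq|W|$, and the first assertion gives $|W|\geq\cc$.
\end{proof}

\section{A non-discrete $T_1$ Pratt comonoid on $\aleph_1$ points}\label{S.aleph1}

The example of \cite{BN} contains copies of the Cantor set, whose
compactness controls the crosswords. With $\aleph_1$ points we need a
different mechanism. We shall take an antichain in a cube which approaches
every finite or cofinite set both along sequences of length $\omega$ and
along sequences of length $\omega_1$. The two lengths are then played
against each other, much as in the Tychonoff plank.

Let $I$ be a set of uncountable cardinality $\kappa$, and let $D$ be the set
of its finite and its cofinite subsets.

\begin{lemma}\label{L.antichain}
There is an antichain $A\subseteq2^I$ consisting of distinct points
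$a_{d,\xi}$ $(d\in D$, $\xi<\omega_1)$ such that
\begin{equation}\label{d.conv}
\text{for each $d\in D$ and $i\in I$, we have $a_{d,\xi}(i)=d(i)$ for all
but at most two $\xi$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $|D\times\omega_1|=\kappa$, we can match $I$ bijectively with the
ordered pairs of distinct elements of $D\times\omega_1$. If $i$ is matched
with $((d',\xi'),(d'',\xi''))$, put $a_{d',\xi'}(i)=1$ and
$a_{d'',\xi''}(i)=0$, and put $a_{d,\xi}(i)=d(i)$ for all other $(d,\xi)$.
\end{proof}

Fix such an $A$. Call $u\subseteq A$ \emph{upper open} if it is a union of
sets $A\cap\up s$ with $s$ finite, and \emph{lower open} if it is a union
of sets $A\cap\dn p$ with $p$ cofinite. Let $W$ consist of the upper open
sets whose complements are lower open.

\begin{theorem}\label{T.aleph1}
The pair $(A,W)$ is a non-discrete $T_1$ Pratt comonoid, with $|A|=\kappa$
and $|W|\leq\kappa^{\aleph_0}$.
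\end{theorem}

\begin{proof}
The sets $\emptyset$, $A$ and $A\cap e_i$ are words, so $W$ is $T_1$. Let
$C$ be a crossword. It suffices to prove that its diagonal is upper open.
Indeed, complementing all points of the cube preserves~\eqref{d.conv},
after reindexing, and interchanges upper and lower openness; so the same
argument will show that the diagonal of $1-C$ is lower open.

Suppose $C(a,a)=1$. There is a finite $t\subseteq a$ such that the row at
$a$ contains $A\cap\up t$. Let $B$ be the set of those $a_{t,\xi}$ which
contain $t$; it is uncountable by~\eqref{d.conv}. For $b\in B$ the column
at $b$ contains $a$, and hence contains $A\cap\up s_b$ for some finite
$s_b\subseteq a$. By the $\Delta$-system lemma there are an uncountable
$B'\subseteq B$ and a finite $s\subseteq a$ with $s_b\cap s_{b'}=s$ for all
distinct $b,b'\in B'$. We claim that
\begin{equation}\label{d.box}
C(x,y)=1\quad\text{for all $x\in A\cap\up s$ and $y\in A\cap\up t$.}
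\end{equation}
This will show that the diagonal contains $A\cap\up(s\cup t)$, as required.

Suppose $C(x,y)=0$ for such $x$ and $y$. Then the column at $y$ is disjoint
from $\dn p$ for some cofinite $p\supseteq x$. By~\eqref{d.conv} we can
choose distinct points $x_0,x_1,\dots$ of the form $a_{p,\xi}$, all
contained in $p$. Since $C(x_n,y)=0$, the row at $x_n$ is disjoint from
$\dn q_n$ for some cofinite $q_n\supseteq y$.

The countable set $\bigcup_n(I-q_n)$ is disjoint from $t$. So
by~\eqref{d.conv}, all but countably many $b\in B'$ are contained in every
$q_n$. The finite set $I-p$ is disjoint from $s$, so all but finitely many
$b\in B'$ satisfy $s_b\subseteq p$. Fix $b$ with both properties. The first
gives $C(x_n,b)=0$ for all $n$. The second, together with~\eqref{d.conv},
gives $s_b\subseteq x_n$, and hence $C(x_n,b)=1$, for large $n$. This
contradiction proves~\eqref{d.box}.

It remains to examine $W$. By~\eqref{d.conv}, each nonempty open subset of
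$2^I$ contains infinitely many points of $A$. Words are clopen in $A$, so
no singleton is a word. Given a word $u$, take a maximal disjoint family of
nonempty basic open subsets of $2^I$ whose traces on $A$ lie in $u$. This
family is countable, since $2^I$ has the countable chain condition. By
maximality and the density of $A$, the union of the traces has closure $u$
in $A$. There are $\kappa$ basic open sets, so $|W|\leq\kappa^{\aleph_0}$.
\end{proof}

We can now answer (Q3).

\begin{corollary}\label{C.aleph1}
The pair $(\kappa,\cc)$ is realizable whenever $\aleph_1\leq\kappa<\cc$,
and $(\kappa,2^\kappa)$ is realizable for every uncountable $\kappa$.
\end{corollary}

\begin{proof}
If $\kappa<\cc$, the example above has
$\cc\leq|W|\leq\kappa^{\aleph_0}=\cc$ by Theorem~\ref{T.lower}. For the
second assertion, adjoin $\kappa$ new points to $A$, and take as words all
sets whose trace on $A$ lies in $W$. This family is $T_1$ and non-discrete,
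and it is closed under diagonals because crosswords restrict to crosswords
on $A$.
\end{proof}

\section{Prescribing the number of words}\label{S.words}

To control $|W|$ exactly we want lattices to which crosswords add nothing.
The next lemma extends the argument of \cite[\S5 and \S9]{BN}, from which
the idea of isolating a word by finitely many points is taken. That
countable compactness can replace compactness in questions of separate
continuity is familiar from Grothendieck's theorem; see \cite{Rez}. The
gain here is that a dense countably compact set can be an antichain.

For a nonempty closed sublattice $P$ of $2^I$, let $L(P)$ be the lattice of
subsets of $P$ generated by $\emptyset$, $P$ and the sets $P\cap e_i$. Its
members are clopen up-sets of $P$.

\begin{lemma}\label{L.cc}
Let $B\subseteq A\subseteq P$, where $B$ is countably compact and dense in
$P$. Then the traces on $A$ of the members of $L(P)$ form a Pratt comonoid
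structure $W$, with $|W|=|L(P)|$. If $A$ is an antichain and $P$ has no
isolated points, then $W$ is $T_1$ and non-discrete.
\end{lemma}

\begin{proof}
Let $x\in L(P)$. By distributivity, $x$ is a finite union of nonempty sets
$P\cap\up s$, and $P-x$ is a finite union of nonempty sets $P\cap\dn p$.
These are compact sublattices, so they have least and greatest elements.
Let $T_x$ consist of the least elements of the former sets and the greatest
elements of the latter. Then $T_x$ is finite, and $x$ is the only up-set of
$P$ which agrees with $x$ on $T_x$.

By density, each word is the trace of a unique member of $L(P)$. Let $C$ be
a crossword, and let $r_a\in L(P)$ extend its row at $a$. Suppose there are
$b_0,b_1,\ldots\in B$ with the $r_{b_n}$ distinct, and let $b\in B$ be an
accumulation point of the $b_n$. For each $t\in T_{r_b}$ there is a
$t'\in B$ lying in exactly the same sets among
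$r_b,r_{b_0},r_{b_1},\dots$ as $t$ does: density lets us satisfy finitely
many of these clopen conditions, and countable compactness lets us satisfy
them all. The columns at the finitely many points $t'$ are continuous.
Hence for infinitely many $n$ we have, for all $t\in T_{r_b}$,
\[
r_{b_n}(t)=C(b_n,t')=C(b,t')=r_b(t).
\]
For these $n$ we get $r_{b_n}=r_b$, a contradiction.

So only finitely many distinct rows are indexed by $B$, and therefore the
columns have only finitely many traces on $B$. A word is determined by its
trace on $B$, so Lemma~\ref{L.known}(v) applies. For the last assertion,
note that words are open in $A$, and that $A$ has no isolated points if $P$
has none.
\end{proof}

We now build the antichains. As in \cite[\S6]{BN}, points are arranged in
$\omega_1$ levels and separated by coordinates of higher level.

\begin{lemma}\label{L.K}
Let $\lambda$ be an infinite cardinal, and let $I$ be the set of pairs
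$(j,F)$ with $j<\lambda$ and $F\subseteq\omega_1$ finite. Let $I_\alpha$
consist of the pairs with $F\subseteq\alpha$, and $I'$ of those with
$F\neq\emptyset$. There is an increasing chain of compact sets
$K_\alpha\subseteq2^I$ $(\alpha<\omega_1)$, with union $K$, such that:

\textup{(i)} restriction maps $K_\alpha$ homeomorphically onto $2^{I_\alpha}$;

\textup{(ii)} distinct members of $K$ have incomparable restrictions to $I'$.

\noindent In particular, $K$ is a dense antichain of size $2^\lambda$.
\end{lemma}

\begin{proof}
Let $K_\alpha$ be the set of $a\in2^I$ such that
\[
a(j,F)\equiv a(j,F\cap\alpha)+|F-\alpha|\pmod 2
\qquad\text{for all $(j,F)\in I$.}
\]
These sets are closed, increase with $\alpha$, and satisfy~(i). Distinct
$a,b\in K_\alpha$ differ at some $(j,F)\in I_\alpha$. They then differ in
opposite directions at $(j,F\cup\{\alpha\})$ and at
$(j,F\cup\{\alpha,\alpha+1\})$, which gives~(ii). Density follows from~(i),
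since every finite subset of $I$ lies in some $I_\alpha$.
\end{proof}

\begin{proposition}\label{P.cube}
Suppose $\theta=\theta^{\aleph_0}$ is infinite,
$\aleph_1\leq\lambda\leq2^\theta$, and $\theta\leq\kappa\leq2^\lambda$.
Then the cube $2^\lambda$ contains a dense countably compact antichain of
size $\theta$, and $(\kappa,\lambda)$ is realizable.
\end{proposition}

\begin{proof}
Take $I$ and $K$ as in Lemma~\ref{L.K}; here $|I|=\lambda$. By the
Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Eng}, a product of at
most $2^\theta$ two-point spaces has a dense subset of size at most
$\theta$. Applying this to each $K_\alpha$, and adding points if necessary,
we get a dense $B_0\subseteq K$ of size $\theta$.

Each countably infinite subset of $K$ lies in some $K_\alpha$, and so has
an accumulation point in $K$. Form $B_{\xi+1}$ from $B_\xi$ by adding one
such point for each countably infinite subset of $B_\xi$, and take unions
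at limit stages. Then $B=\bigcup_{\xi<\omega_1}B_\xi$ is countably compact,
and has size $\theta$ because $\theta^{\aleph_0}=\theta$. Choose $A$ of
size $\kappa$ with $B\subseteq A\subseteq K$, and apply Lemma~\ref{L.cc}
with $P=2^I$, for which $|L(P)|=\lambda$.
\end{proof}

To reach limits of countable cofinality, we stack cubes on top of one
another.

\begin{proposition}\label{P.stack}
Let $\kappa_n$ $(n\in\omega)$ be infinite cardinals with
$\kappa_n^{\aleph_0}=\kappa_n$. Then the pair
$(\sup_n\kappa_n,\,\sup_n2^{\kappa_n})$ is realizable.
\end{proposition}

\begin{proof}
Let $J$ be the disjoint union of sets $J_n$ of size $2^{\kappa_n}$ and
singletons $\{*_n\}$ $(n\in\omega)$. Put
\[
Q_n=\Big\{\,y\cup\bigcup_{m<n}(J_m\cup\{*_m\})\ \Big|\ y\subseteq J_n\Big\},
\qquad Q=\{J\}\cup\bigcup_nQ_n.
\]
For $m<n$, every member of $Q_m$ is contained in every member of $Q_n$.
Each neighborhood of $J$ contains all but finitely many $Q_n$. So $Q$ is a
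closed sublattice of $2^J$. By Proposition~\ref{P.cube}, the cube $Q_n$
contains a dense countably compact antichain $B_n$ of size $\kappa_n$.
Then $X=\{J\}\cup\bigcup_nB_n$ is countably compact and dense in $Q$.

Take $I'$, $K_\alpha$ and $K$ from Lemma~\ref{L.K} with $\lambda=\omega$.
Let $P=Q\times2^{I'}$, and let
\[
A=\{(x,a|I')\mid x\in X,\ a\in K,\
a(n,\emptyset)=x(*_n)\text{ for all }n\in\omega\}.
\]
By Lemma~\ref{L.K}(i), $A$ is dense in $P$ and projects onto $X$. Since
$|K|=\cc\leq\kappa_0$, we have $|A|=\sup_n\kappa_n$. The part of $A$ coming
from $K_\alpha$ is a continuous image of a closed subset of
$X\times K_\alpha$. It is therefore countably compact, as $K_\alpha$ is
compact. Every countable subset of $A$ lies in one of these parts, so $A$
is countably compact.

Suppose $(x,a|I')$ lies below $(x',a'|I')$ in $A$. Then $a=a'$ by
Lemma~\ref{L.K}(ii), so $x$ and $x'$ contain the same elements $*_n$. They
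thus both equal $J$ or lie in the same $B_n$, and hence are equal. So $A$
is an antichain. Finally, $P$ has no isolated points and
$|L(P)|=\sup_n2^{\kappa_n}$. Apply Lemma~\ref{L.cc} with $B=A$.
\end{proof}

\section{The case where $|A|$ is a strong limit of countable cofinality}\label{S.limit}

Here we meet a restriction that is not visible in~\eqref{d.nec}. It does
not need the $T_1$ condition. The proof is a perfect-set argument; Shelah
\cite{Sh} proved an analogous dichotomy for the number of open sets of a
topology.

\begin{theorem}\label{T.gap}
Let $(A,W)$ be a Pratt comonoid, where $\kappa=|A|$ is an uncountable
strong limit cardinal of countable cofinality. If $|W|>\kappa$, then
$|W|=2^\kappa$.
\end{theorem}

\begin{proof}
Write $A$ as an increasing union of sets $A_n$ of strictly increasing
infinite sizes $\kappa_n<\kappa$. Then
$\prod_n\kappa_n=\kappa^{\aleph_0}=2^\kappa$. Call $X\subseteq W$
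\emph{large} if $|X|>\kappa$. The \emph{$n$-classes} of $X$ are its
equivalence classes under agreement on $A_n$. There are at most $\kappa$
classes altogether, so if $X$ is large, then so is the set $X'$ of those
$w\in X$ whose $n$-class is large for every $n$. It follows that
\begin{equation}\label{d.many}
\text{given $m$, a large $X$ has at least $\kappa_m$ large $n$-classes for
all large enough $n$.}
\end{equation}
Otherwise $X'$ would have fewer than $\kappa_m$ traces on each $A_n$, and
we would get $|X'|\leq\kappa_m^{\aleph_0}<\kappa$.

We shall attach distinct words to the elements $f\in\prod_n\kappa_n$.
Below, $\sigma$ ranges over their finite initial segments.

\emph{Case 1: every large convex sublattice of $W$ contains a large
interval.} Start with the interval $H_\emptyset=W$. Let a large interval
$H_\sigma$ be given, with $\sigma$ of length $m$. By~\eqref{d.many}, it has
$\kappa_m$ large $n$-classes for some $n\geq m$. These are convex
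sublattices. So $H_\sigma$ contains pairwise disjoint large intervals
$H_{\sigma\xi}$ $(\xi<\kappa_m)$, each having endpoints that agree on
$A_m$. By Lemma~\ref{L.squeeze}, each $\bigcap_mH_{f|m}$ contains a word,
and different $f$ give different words.

\emph{Case 2: some large convex sublattice $X$ contains no large interval.}
Fix $w\in X'$. A word $x$ is determined by $x\vee w$ and $x\wedge w$. So
for each $n$, the part of the $n$-class of $w$ in $X$ lying above $w$, or
the part lying below $w$, is large. These parts decrease with $n$. By
duality we may therefore assume that all the sets
\[
Y_n=\{y\in X\mid y\geq w,\ y\cap A_n=w\cap A_n\}
\]
are large. If $v\in Y_0$, then $\{v\vee y\mid y\in Y_n\}$ is large too,
since $y$ is determined by $v\vee y$ and $v\wedge y$, and the latter lies
in the interval $[w,v]\subseteq X$, which is not large.

Start with $v_\emptyset=w$ and $n_\emptyset=0$. Let $v_\sigma\in Y_0$ and
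$n_\sigma$ be given, with $\sigma$ of length $m$. By~\eqref{d.many} there
are $n>n_\sigma$ and $y_{\sigma\xi}\in Y_{n_\sigma}$ $(\xi<\kappa_m)$ such
that the words $v_{\sigma\xi}=v_\sigma\vee y_{\sigma\xi}\in Y_0$ have
distinct traces on $A_n$. Put $n_{\sigma\xi}=n$.

For each $f$, the set $y_{f|(m+1)}-w$ is disjoint from $A_{n_{f|m}}$, so
these sets form a point-finite family. By Lemma~\ref{L.known}(iii)
and~(iv), $v_f=\bigvee_mv_{f|m}$ is a word. It agrees with $v_{f|m}$ on
$A_{n_{f|m}}$ for every $m$, so the $v_f$ are distinct.
\end{proof}

\section{Which pairs of cardinals occur?}\label{S.main}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $(A,W)$ realize $(\kappa,\lambda)$. Then $\kappa\geq\aleph_1$ by
Pratt's theorem, while $\lambda\geq\aleph_1$ and
$\max(\kappa,\lambda)\geq\cc$ by Theorem~\ref{T.lower}. Words are sets of
points, and a point is determined by the words containing it. This gives
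the other two inequalities of~\eqref{d.nec}.

Now assume~\eqref{d.nec}. In case~(a), if $\kappa<\cc$ then $\lambda=\cc$
and Corollary~\ref{C.aleph1} applies; if $\kappa\geq\cc$, use
Proposition~\ref{P.cube} with $\theta=\cc$. In case~(b), use that
proposition with $\theta=\kappa$. Case~(c) is part of
Corollary~\ref{C.aleph1}.

The singular cardinals hypothesis implies that for $\mu\geq\cc$, the power
$\mu^{\aleph_0}$ is $\mu$ if $\mu$ has uncountable cofinality, and $\mu^+$
otherwise \cite[Theorem~5.22]{Jech}. So in case~(d) we may assume, by~(b),
that $\kappa$ has countable cofinality. Write $\kappa=\sup_n\kappa_n$ with
the $\kappa_n$ successor cardinals above $\cc$; then
$\kappa_n^{\aleph_0}=\kappa_n$. If $\lambda\leq2^{\kappa_n}$ for some $n$,
use Proposition~\ref{P.cube} with $\theta=\kappa_n$. If not, put
$\mu=\sup_n2^{\kappa_n}$. Then
\[
\mu\leq\lambda\leq2^\kappa\leq\mu^{\aleph_0}\leq\mu^+.
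\]
So either $\lambda=\mu$ and Proposition~\ref{P.stack} applies, or
$\lambda=2^\kappa$ and (c) does.

Finally, let $\kappa$ be a strong limit which is the supremum of smaller
infinite cardinals $\nu_n$ $(n\in\omega)$. If $(\kappa,\lambda)$ is
realizable, then $\kappa\leq2^\lambda$ forces $\lambda\geq\kappa$, so
$\lambda$ is $\kappa$ or $2^\kappa$ by Theorem~\ref{T.gap}. The first value
occurs by Proposition~\ref{P.stack} with $\kappa_n=2^{\nu_n}$, and the
second by~(c).
\end{proof}

\begin{corollary}
Under GCH, a pair is realizable if and only if it satisfies~\eqref{d.nec}.
Relative to large cardinals, it is consistent that this equivalence fails.
\end{corollary}

\begin{proof}
Under GCH, case~(d) covers every pair satisfying~\eqref{d.nec}. On the
other hand, Magidor \cite{Mag} used large cardinals to obtain a model in
which $\aleph_\omega$ is a strong limit and
$2^{\aleph_\omega}>\aleph_{\omega+1}$. There,
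$(\aleph_\omega,\aleph_{\omega+1})$ satisfies~\eqref{d.nec} but is not
realizable.
\end{proof}

\section{A countably generated example}\label{S.gen}

We turn to (Q2). By the proof of Theorem~\ref{T.lower}, in a countably
generated $T_1$ comonoid every singleton is a difference of two words. So
we cannot hope, as before, to make all words clopen in a space without
isolated points. We shall instead require words to behave well only near
the finite and cofinite subsets of $\omega$, none of which will belong to
the base-set.

The base-set needs the following weak form of the Baire category theorem.
The link between countable compact covers and eventual domination used in
the proof goes back to Hurewicz; for this circle of ideas, and for interval
partitions, see \cite{Blass}.

\begin{lemma}\label{L.unbdd}
There is an antichain $A\subseteq2^\omega$ of size $\bb$ with the following
property. Whenever $N\subseteq2^\omega$ is nonempty and open, and
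$A\cap N=\bigcup_{j\in\omega}B_j$, some $B_j$ has a finite set in its
closure, and some $B_j$ has a cofinite set in its closure.
\end{lemma}

\begin{proof}
Fix an unbounded family of $\bb$ functions. List as
$(f_\alpha,\sigma_\alpha)$ $(\alpha<\bb)$ all pairs consisting of a member
of this family and a finite binary string. At stage $\alpha$ we add to $A$
four infinite, coinfinite sets.

Fewer than $\bb$ sets have been chosen earlier. So there is an increasing
$h:\omega\to\omega$, with $h(n)>\max(n,f_\alpha(n))$ for all $n$, such that
each earlier set is nonconstant on $[n,h(n))$ for all but finitely many
$n$. Let $m_0$ be the length of $\sigma_\alpha$, and let $m_{k+1}=h(m_k)$.
For $r\in\mathbb Z/4\mathbb Z$, let $a_{\alpha,r}$ begin with
$\sigma_\alpha$ and be constant on each block $[m_k,m_{k+1})$, with value
$1$ exactly when $k\equiv r$ or $r+1\pmod4$. These four sets are pairwise
incomparable. Each has infinitely many blocks of zeros and of ones, and so
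is incomparable with every earlier set. Thus the resulting $A$ is an
antichain of size $\bb$.

Suppose $A\cap N=\bigcup_jB_j$, and no $B_j$ has a finite set in its
closure. By compactness there are functions $g_j$ such that every member of
$B_j$ meets $[n,g_j(n))$ for every $n$. Let $g$ eventually dominate each
$g_j$. Then every member of $A\cap N$ meets $[n,g(n))$ for all but finitely
many $n$.

Choose $\alpha$ so that all extensions of $\sigma_\alpha$ lie in $N$, and
$f_\alpha(n)>g(n)$ for infinitely many $n$. If such an $n$ lies in the
block $[m_k,m_{k+1})$ of stage $\alpha$, then $g(n)<h(n)\leq m_{k+2}$, so
$a_{\alpha,k+2}$ is disjoint from $[n,g(n))$. One of the four sets
$a_{\alpha,r}\in A\cap N$ is therefore disjoint from infinitely many of
these intervals, a contradiction. For cofinite sets, interchange $0$ and
$1$ in this argument, and use $a_{\alpha,k}$ in place of $a_{\alpha,k+2}$.
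\end{proof}

Fix such an $A$. It is dense in $2^\omega$, since the $B_j$ cannot all be
empty. Say that $u\subseteq A$ \emph{surrounds} a point $d\in2^\omega$ if
$u\supseteq A\cap N$ for some neighborhood $N$ of $d$. Let $W$ consist of
the sets $u\subseteq A$ such that
\begin{align}
&\text{if $p$ is cofinite and $u$ meets $\dn p$, then $u$ surrounds $p$;}
\label{d.plus}\\
&\text{if $s$ is finite and $\neg u$ meets $\up s$, then $\neg u$ surrounds $s$.}
\label{d.minus}
\end{align}

\begin{theorem}\label{T.b}
The pair $(A,W)$ is a non-discrete Pratt comonoid in which all the sets
$A\cap e_n$ $(n\in\omega)$ are words. Hence these sets generate a
non-discrete $T_1$ Pratt comonoid with $\bb$ points.
\end{theorem}

\begin{proof}
The sets $\emptyset$ and $A$ are clearly words. If $e_n$ meets $\dn p$,
then $n\in p$, so $e_n$ is a neighborhood of $p$. This
gives~\eqref{d.plus} for $A\cap e_n$, and~\eqref{d.minus} is similar. Every
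nonempty word surrounds the point $\omega$, and so is infinite; thus
$W\neq2^A$.

Let $C$ be a crossword. By the symmetry between $0$ and $1$ in our
hypotheses, it is enough to check~\eqref{d.plus} for its diagonal. So let
$C(a,a)=1$, where $a\subseteq p$ and $p$ is cofinite. The row at $a$
surrounds $p$. As $\dn p$ is open, this row contains $A\cap N$ for some
clopen $N$ with $p\in N\subseteq\dn p$. For each $b\in A\cap N$, the column
at $b$ contains $a$, and hence surrounds $p$. Let $N_0,N_1,\dots$ be a
neighborhood basis at $p$. Then $A\cap N$ is the union of the sets
\[
B_j=\{b\in A\cap N\mid C(x,b)=1\text{ for all }x\in A\cap N_j\}.
\]
By Lemma~\ref{L.unbdd}, some $B_j$ has a finite set $s$ in its closure.
Since $N$ is closed, $s\subseteq p$.

For $x\in A\cap N_j$, the row at $x$ contains $B_j$, so its complement does
not surround $s$. By~\eqref{d.minus}, that row contains $A\cap\up s$. Hence
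$C(x,x)=1$ for all $x\in A\cap N_j\cap\up s$. Since $N_j\cap\up s$ is a
neighborhood of $p$, the diagonal surrounds $p$.

The structure generated by the sets $A\cap e_n$ is contained in $W$, and is
$T_1$ because $A$ is an antichain.
\end{proof}

\section{How small can a countably generated example be?}\label{S.small}

For fixed $a\neq b$, the sets that contain $b$ whenever they contain $a$
form a Pratt comonoid structure. Hence any family generating a $T_1$
comonoid is itself $T_1$. Theorem~\ref{T.gen} therefore follows from
Theorem~\ref{T.b} and the proposition below. Both parts of its proof adapt
the row-by-row construction of Pleszkoch presented in \cite[\S3]{BN}.

\begin{proposition}
Let $(A,W)$ be a Pratt comonoid containing a countable $T_1$ family. If
$|A|<\pp$, or if $|A|=\aleph_1<\bb$, then $(A,W)$ is discrete.
\end{proposition}

\begin{proof}
Let $z\subseteq A$, and suppose first that $|A|<\pp$. Use the given family
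to identify $A$ with an antichain in $2^\omega$, and let $L\subseteq W$ be
the countable lattice generated by $\emptyset$, $A$ and the sets
$A\cap e_n$. A \emph{condition} consists of a finite $F\subseteq A$ and
words $r_a,c_a\in L$ $(a\in F)$ such that
\begin{equation}\label{d.fit}
r_a(b)=c_b(a)\quad\text{and}\quad r_a(a)=z(a)\qquad(a,b\in F).
\end{equation}
Order conditions by extension. As $L$ is a $T_1$ lattice, it induces every
subset of every finite set of points. So for each $a$, the conditions with
$a\in F$ are dense.

Given a condition, choose $n$ so that its points have distinct restrictions
to $n$ and its words depend only on the first $n$ coordinates. Call the map
$a|n\mapsto(r_a,c_a)$ its \emph{type}. There are countably many types, and
a finite union of conditions of one type is a condition. Thus the ordering
is $\sigma$-centered. By Bell's theorem \cite{Bell}, any fewer than $\pp$
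dense subsets of such an ordering are met by a single filter. This gives
words satisfying~\eqref{d.fit} on all of $A$, that is, a crossword with
diagonal $z$.

Now suppose $|A|=\aleph_1<\bb$. We first show that for distinct points
$b_0,b_1,\dots$ and any $E\subseteq\omega$, some word contains $b_n$
exactly when $n\in E$. For each $n$, choose sets
$x_{n,0}\geq x_{n,1}\geq\cdots$ with intersection $\{b_n\}$, which are
words if $n\in E$ and complements of words otherwise. For $a\in A$, let
$f_a(n)$ be the least $k$ with $a\notin x_{n,k}$, or $0$ if $a=b_n$. Choose
$f$ eventually dominating every $f_a$, with $f(n)\geq f_{b_m}(n)$ whenever
$m<n$. The sets $x_n=x_{n,f(n)}$ then form a point-finite family, and the
last of them to contain $b_n$ is $x_n$.

Put $C(a,b)=1$ if some $x_n$ contains both $a$ and $b$ and the greatest
such $n$ lies in $E$; otherwise put $C(a,b)=0$. The row at $a$ is obtained
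from $\emptyset$ by going through the finitely many $n$ with $a\in x_n$ in
increasing order, adjoining $x_n$ if $n\in E$ and removing it if not. So it
is a word. Since $C$ is symmetric, it is a crossword, and its diagonal is
the word we wanted.

Thus words can be prescribed arbitrarily on countable sets. Identify $A$
with $\omega_1$. For $\alpha<\omega_1$, recursively choose words $r_\alpha$
and $c_\alpha$, both taking the value $z(\alpha)$ at $\alpha$, with
$r_\alpha(\beta)=c_\beta(\alpha)$ and $c_\alpha(\beta)=r_\beta(\alpha)$ for
all $\beta<\alpha$. These are the rows and columns of a crossword with
diagonal $z$.
\end{proof}

\section{Remaining questions}

Theorem~\ref{T.main} decides every pair if the singular cardinals
hypothesis holds and $2^\kappa=\cc$ for all infinite $\kappa<\cc$. The
latter assumption follows from the continuum hypothesis, or from Martin's
axiom. Without these assumptions some pairs with $\kappa^{\aleph_0}>\kappa$
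and $\cc<\lambda<2^\kappa$ are left open. The simplest instance is the
following.

\begin{question}
If $\cc<\lambda<2^{\aleph_1}$, must $(\aleph_1,\lambda)$ be realizable?
\end{question}

Theorem~\ref{T.gen} shows that the least number of points in a countably
generated example is $\bb$ whenever $\pp=\bb$ or $\bb\leq\aleph_2$.

\begin{question}
Is that least number always $\bb$?
\end{question}

\end{document}
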